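\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Quantum Correction for a Polaron in a Strong Magnetic Field]{Quantum Correction to the Ground State of the Polaron Hydrogenic Atom in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state energy of a Fr\"ohlich polaron in a homogeneous magnetic field $B$, with or without a Coulomb center, is determined up to an error that vanishes as $B\to\infty$. Six terms of the expansion are classical and the seventh carries an explicit quantum correction, as conjectured by Ghanta. With a Coulomb center the ground state is unique for large $B$ and close in norm to an explicit product state, and its density along the field is found to second order.
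\end{abstract}

\maketitle

\section{Introduction}

\noindent Fr\"ohlich's model \cite{Fr} describes an electron in a polar crystal, here bound to a donor and exposed to a strong magnetic field $B$. Without the crystal this is the Hydrogen atom, whose energy Avron, Herbst and Simon expanded in 1981 in powers of $\ln B$ and $\ln\ln B$ \cite{AHS}. With the crystal, Kochetov, Leschke and Smondyrev argued in 1992 that the electron behaves like a strongly coupled one-dimensional polaron \cite{KLS}. Frank and Geisinger proved the resulting leading asymptotics of the binding energy in the absence of a donor \cite{FG}. In 2018 Ghanta included the donor and found the limit of the electron density along the field \cite{Gh}.

Both proofs leave an error of order $(\ln B)^{3/2}$, which to my knowledge has not been improved. Recent work on strong fields and strong confinement \cite{WZ} concerns the classical Pekar functional. Ghanta conjectured that the first six terms of the energy have the same form as for Hydrogen and come from a classical one-dimensional functional, and that a quantum correction of order one enters the seventh.

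For $B=0$ and large coupling constant, corrections of this kind were established in a bounded domain by Frank and Seiringer \cite{FS}, on a torus by Feliciangeli and Seiringer \cite{FeS}, and in $\R^3$ by Brooks and Seiringer \cite{BS}, see also \cite{BM},\cite{MMS}. The strong-field problem has an additional energy scale. The binding energy is of order $(\ln B)^2$, but the lowest Landau level contains infinitely many states with excitation energy only of order $\ln B$.

This paper proves the conjecture for all values of the coupling constants, including the case without a donor, and computes the quantum correction. Part of it comes from the transverse motion and is missed by the one-dimensional polaron.

\section{Model and Main Result}

\noindent Fix $\alpha>0$ and $\beta\ge0$. On $L^2(\R^3)\otimes\mathcal F$, with $\mathcal F$ the bosonic Fock space over $L^2(\R^3)$ and $\N$ its number operator, consider the quadratic form
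\[
\HH(B):=H_B-\partial_3^2-\beta|x|^{-1}+\N+\frac{\sqrt\alpha}{2\pi}\int_{\R^3}\frac{a_ke^{ik\cdot x}+a_k^\dagger e^{-ik\cdot x}}{|k|}\,dk .
\]
Here $H_B=(-i\partial_1-Bx_2/2)^2+(-i\partial_2+Bx_1/2)^2$ acts on $x_\perp=(x_1,x_2)$. Let $E_0(B)$ be the bottom of the spectrum. The result of \cite{FG} for $\beta=0$ and of \cite{Gh} for $\beta>0$ is
\[
E_0(B)=B+\e_0(\ln B)^2+\mathcal O\big((\ln B)^{3/2}\big),\qquad \e_0=-\tfrac1{48}(\alpha^2+6\alpha\beta+12\beta^2),
\]
where $\e_0$ is the minimum over $\|g\|_2=1$ of
\[
\E_0(g):=\int_\R|g'|^2-\frac\alpha2\int_\R|g|^4-\beta|g(0)|^2 .
\]
The minimizer is unique up to a phase, and up to translations if $\beta=0$:
\[
\phi_0(x)=\sqrt{\frac{2\lambda}{\alpha}}\,\operatorname{sech}\Big(\sqrt\lambda\,|x|+\tanh^{-1}\frac{\beta}{2\sqrt\lambda}\Big),\qquad\sqrt\lambda=\frac{\alpha+2\beta}4 .
\]
It spans the kernel of $h^\infty:=-\partial^2-\alpha\phi_0^2-\beta\delta+\lambda\ge0$. The inverse of such an operator is always taken on the complement of its kernel and extended by zero.

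The natural large parameter is the solution $\ell$ of
\[
\ell^2e^{\ell}=B,\qquad \ell=\ln B-2\ln\ln B+\frac{4\ln\ln B}{\ln B}+\mathcal O\Big(\frac{(\ln\ln B)^2}{(\ln B)^2}\Big).
\]
With $\rho=|g|^2$, $\hat\rho(k)=\int e^{-ikx}\rho\,dx$ and Euler's constant $\gamma_E$ let
\[
\E_1(g):=\frac1{2\pi}\int_\R\Big[\frac\alpha2\big(\gamma_E+\ln k^2\big)|\hat\rho(k)|^2+\beta\Big(\gamma_E+\ln\frac{k^2}2\Big)\hat\rho(k)\Big]dk .
\]
With $L_+:=h^\infty-2\alpha\phi_0^2$ the next two classical coefficients are
\[
\e_1:=\E_1(\phi_0),\qquad
\e_2:=\min\big\{\la g,L_+g\ra+\E_1'(\phi_0)g:\ g\in H^1(\R)\text{ real, even},\ g\perp\phi_0\big\}.
\]
The minimum is attained at a unique function $\phi_1\ne0$ (Appendix A). The quantum correction is
\begin{equation}\label{q}
\mathfrak q:=-\frac12\Tr\Big(1-\sqrt{1-K_\parallel}\Big)-\sum_{m=1}^\infty\big(1-\sqrt{1-\kappa_m}\big),
\end{equation}
where $K_\parallel:=2\alpha\,\phi_0(h^\infty)^{-1}\phi_0$ acts on $L^2(\R)$ and
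\[
\frac1{\kappa_m}:=m\,2^m\sum_{j=1}^m\frac{\theta-2^{-j}}j,\qquad\theta:=1+\frac{3\beta(\alpha+4\beta)}{2\alpha(\alpha+3\beta)} .
\]
Finally let $\gamma_B(x_\perp):=\sqrt{B/2\pi}\,e^{-B|x_\perp|^2/4}$. Let $E^{\rm cl}(B)$ be the infimum of the magnetic Pekar functional over normalized functions $\gamma_B(x_\perp)g(x_3)$; this is the classical problem in the conjecture of \cite{Gh}.

\begin{thm}\label{thm:energy}
As $B\to\infty$, $E^{\rm cl}(B)=B+\e_0\ell^2+\e_1\ell+\e_2+\mathcal O(\ell^{-1})$ and
\[
E_0(B)=E^{\rm cl}(B)+\mathfrak q+\begin{cases}\mathcal O(\ell^{-1})&\text{if }\beta>0,\\ \mathcal O(\ell^{-1/6})&\text{if }\beta=0.\end{cases}
\]
In particular for all $\alpha>0$ and $\beta\geq0$
\begin{align*}
E_0(B)={}&B+\e_0(\ln B)^2-4\e_0\ln B\,\ln\ln B+\e_1\ln B+4\e_0(\ln\ln B)^2\\
&+(8\e_0-2\e_1)\ln\ln B+(\e_2+\mathfrak q)+o(1).
\end{align*}
\end{thm}

\noindent The trace in \eqref{q} is the zero-point correction of a one-dimensional polaron, cf. \cite{EGr}. The series comes from phonons of angular momentum $\pm m$, which move the electron within the lowest Landau level. For $\beta=0$ it begins with $\kappa_1=1$, the zero modes of transverse translations, followed by $\kappa_2=1/7$ and $\kappa_3=1/28$. Terms beyond the seventh are not determined here, and the exponent $1/6$ is presumably not sharp.

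The density of a state $\Psi$ along the field, on the scale $1/\ell$, is
\[
\varrho_\Psi(x_3):=\frac1\ell\int_{\R^2}\|\Psi(x_\perp,x_3/\ell)\|_{\mathcal F}^2\,dx_\perp .
\]

\begin{thm}\label{thm:state}
Let $\beta>0$. There are $C,c>0$ such that the following holds for $B\ge C$.

\noindent{\rm(a)} Every normalized $\Psi$ with $\la\Psi,\HH(B)\Psi\ra\le E_0(B)+\varepsilon$ satisfies
\[
\|\varrho_\Psi-\phi_0^2\|_{L^1\cap L^\infty}\le C\sqrt{1+\varepsilon}\,/\ell .
\]
{\rm(b)} $E_0(B)$ is a simple eigenvalue, at distance at least $c$ from the rest of the spectrum. With a suitable phase its normalized eigenvector $\Psi^{(B)}$ satisfies
\begin{gather*}
\big\|\Psi^{(B)}-\gamma_B(x_\perp)\sqrt\ell\,\phi_0(\ell x_3)\otimes\Omega_B\big\|\le C\ell^{-1/2},\\
\big\|\varrho_{\Psi^{(B)}}-\phi_0^2-2\ell^{-1}\phi_0\phi_1\big\|_{L^1\cap L^\infty}\le C\ell^{-3/2}.
\end{gather*}
Here $\Omega_B$ is the Gaussian state $\Omega$ of Section \ref{sec:upper} in unscaled variables.
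\end{thm}

\noindent Since $\ell/\ln B\to1$, part (a) with $\varepsilon=o(\ell^2)$ contains the main theorem of \cite{Gh}, which gives weak and pointwise convergence without a rate. By (b) the rate $1/\ell$ is optimal.

The lower bounds in \cite{FG},\cite{Gh} follow Lieb and Thomas \cite{LT} and lose one unit of energy for each phonon mode that is kept. Here no modes are counted. By the Gaussian logarithmic Sobolev and transport inequalities, the field in any state is the vacuum field plus a random shift of mean square at most $4\la\N\ra$. Completing the square in this shift leaves the Pekar functional in the random potential of the vacuum, which is estimated by a matrix concentration inequality. This confines the field to a neighborhood of a classical minimizer, where second-order perturbation theory applies as in \cite{FS},\cite{BS}. The use of logarithmic Sobolev inequalities for lower bounds on Hamiltonians goes back to \cite{Fe},\cite{LGr}. Controlling a mean-field error by a Gaussian supremum is known in probability \cite{Vi},\cite{El},\cite{Au}.

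Section \ref{sec:cl} treats the classical energy and its Hessian in Theorem \ref{thm:cl}. The upper and lower bounds are Theorem \ref{thm:upper} and Theorem \ref{thm:lower}; with Theorem \ref{thm:cl} they give Theorem \ref{thm:energy} with error $\mathcal O(\ell^{-1/6})$. Section \ref{sec:state} improves the error for $\beta>0$ and proves Theorem \ref{thm:state}.

\section{The Classical Energy and Its Fluctuations}\label{sec:cl}

\noindent From now on $B$ is large and $C,c>0$ depend only on $\alpha,\beta$. Sobolev norms refer to the variable $x_3$ alone, and $\la k_3\ra:=(1+k_3^2)^{1/2}$.

\subsection{The lowest Landau level}
Let $b:=B/\ell^2=e^\ell$. The dilation $x\mapsto x/\ell$, $k\mapsto\ell k$ turns $\HH(B)-B$ into $\HH_\ell:=\ell^2T+\N+I$ with
\[
T:=H_b-b-\partial_3^2,\qquad I:=-\frac{\ell\beta}{|x|}+\frac{\sqrt{\alpha\ell}}{2\pi}\int\frac{a_ke^{ik\cdot x}+a_k^\dagger e^{-ik\cdot x}}{|k|}\,dk .
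\]
Let $P$ be the projection onto $\mathcal L:=\ker(H_b-b)$, and let $\mathfrak h:=L^2(\R;\mathcal L)$. Multiplication by $\sqrt{b/2}\,(x_1-ix_2)$ acts on $\mathcal L$ as an oscillator raising operator $\mathsf r$. It generates from $\gamma_0:=\sqrt{b/2\pi}\,e^{-b|x_\perp|^2/4}$ the orthonormal basis $\gamma_m:=\mathsf r^m\gamma_0/\sqrt{m!}$. With $\mathsf D(z):=e^{z\mathsf r-\bar z\mathsf r^*}$,
\begin{equation}\label{PeP}
Pe^{ik\cdot x}P=e^{-t/2}\,\mathsf D(z)\,e^{ik_3x_3},\qquad z=\frac{i(k_1+ik_2)}{\sqrt{2b}},\quad t=|z|^2 .
\end{equation}
Substituting $t$ for $|k_\perp|$ shows
\begin{equation}\label{log}
\int_{\R^2}e^{-t/4}|k|^{-2}\,dk_\perp\le C\big(\ell+\ln_+|k_3|^{-1}\big).
\end{equation}

Let $\mathfrak k$ be the real Hilbert space of $\varphi\in L^2(\R^3)$ with $\varphi(-k)=\overline{\varphi(k)}$. For $\varphi\in\mathfrak k$ define the self-adjoint operator
\[
v(\varphi):=\frac{\sqrt{\alpha\ell}}{2\pi}\int\varphi(k)\,Pe^{ik\cdot x}P\,\frac{dk}{|k|}
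\]
on $\mathfrak h$, and define $\sigma(\psi)\in\mathfrak k$ by $\la\sigma(\psi),\varphi\ra=\la\psi,v(\varphi)\psi\ra$. For an orthonormal basis $e_j$ of $\mathfrak k$ put $\Phi_j:=a(e_j)+a^\dagger(e_j)$. In the Schr\"odinger representation the $\Phi_j$ are independent standard Gaussian variables, $a(e_j)=\partial/\partial\Phi_j$, and $\N$ is the Gaussian Dirichlet form. Writing $v(\Phi):=\sum_j\Phi_jv(e_j)$, the compression of $\HH_\ell$ to $\mathfrak h\otimes\mathcal F$ is
\[
\HH_P:=T_\beta+\N+v(\Phi),\qquad T_\beta:=-\ell^2\partial_3^2-\ell\beta P|x|^{-1}P .
\]
The Pekar functional is $\mathcal P(\psi):=\la\psi,T_\beta\psi\ra-\|\sigma(\psi)\|^2$, where
\[
\|\sigma(\psi)\|^2=\frac{\alpha\ell}2\iint\frac{|\psi(x)|^2|\psi(x')|^2}{|x-x'|}\,dx\,dx' .
\]

Appendix B introduces one-dimensional potentials $V_m,w_m,U_m$ and projections $\Pi_j$ on $\mathcal L\otimes\mathcal L$. In terms of these $\mathcal P(\gamma_0\otimes g)=\ell^2\E^\ell(g)$ with
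\[
\E^\ell(g):=\|g'\|^2-\frac\alpha{2\ell}\int|g|^2\,(w_0*|g|^2)-\frac\beta\ell\int V_0|g|^2 .
\]
For general $\psi=\sum_m\gamma_m\otimes\psi^m$ and $\tilde\psi(x_3):=\|\psi(x_3)\|_{\mathcal L}$,
\begin{align}
\mathcal P(\psi)={}&\ell^2\E^\ell(\tilde\psi)+\ell^2\big(\|\partial_3\psi\|^2-\|\tilde\psi'\|^2\big)+\beta\ell\sum_m\int(V_0-V_m)|\psi^m|^2\notag\\
&+\frac{\alpha\ell}2\sum_j\iint(w_0-w_j)(s-s')\,\big\|\Pi_j\big(\psi(s)\otimes\psi(s')\big)\big\|^2\,ds\,ds'.\label{split}
\end{align}
The last three terms are nonnegative. Let $f$ be the minimizer of $\E^\ell$ from Lemma \ref{lem:1d}. Then $\psi_0:=\gamma_0\otimes f$ minimizes $\mathcal P$, and $E^c:=\mathcal P(\psi_0)=E^{\rm cl}(B)-B$.

\subsection{The Hessian}
Let
\[
\sigma_0:=\sigma(\psi_0),\qquad \tilde v(\varphi):=v(\varphi)-\la\sigma_0,\varphi\ra,\qquad h:=T_\beta-2v(\sigma_0)+\|\sigma_0\|^2-E^c .
\]
Let $\Phi^0:=\Phi+2\sigma_0$ and $\N^0:=\N+\la\sigma_0,\Phi\ra+\|\sigma_0\|^2$ be the Weyl shifts of $\Phi$ and $\N$. Then, for normalized $\psi$,
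\begin{gather}
\HH_P-E^c=h+\N^0+\tilde v(\Phi^0),\label{shift}\\
\la\psi,h\psi\ra=\mathcal P(\psi)-E^c+\|\sigma(\psi)-\sigma_0\|^2 .\label{hP}
\end{gather}
On $\gamma_m\otimes L^2(\R)$ the operator $h$ acts as $\ell^2h^{(m)}$, where $h^{(0)}$ is the operator in Lemma \ref{lem:1d} and
\[
h^{(m)}=h^{(0)}+\ell^{-1}Y_m,\qquad Y_m:=\beta(V_0-V_m)+\alpha(w_0-U_m)*f^2\ge0 .
\]
Define the operator $K$ on $\mathfrak k$, and two energies, by
\begin{gather*}
\la\varphi,K\varphi\ra:=4\la\tilde v(\varphi)\psi_0,h^{-1}\tilde v(\varphi)\psi_0\ra,\\
q_\ell:=-\tfrac12\Tr\big(1-\sqrt{1-K}\big),\qquad E_*:=E^c+q_\ell .
\end{gather*}

\begin{thm}\label{thm:cl}
$E^c=\e_0\ell^2+\e_1\ell+\e_2+\mathcal O(\ell^{-1})$. Moreover $0\le K\le1$, $\Tr K\le C$ and $q_\ell=\mathfrak q+\mathcal O(\ell^{-1/2})$. If $\beta>0$, then $K\le1-c$ and $q_\ell=\mathfrak q+\mathcal O(\ell^{-1})$.
\end{thm}

\noindent The proof follows two lemmas. Let $p_f$ be the projection onto $f$ in the variable $x_3$, let $Q:=1-|\psi_0\ra\la\psi_0|$ and $S:=h+\ell$, and put $g_m:=\la f,Y_mf\ra$. By Appendix B, $g_0=0$ and $c\le g_m\le C\ln(1+m)$ for $m\ge1$.

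\begin{lem}\label{lem:h}
Write $\xi\in H^1(\R;\mathcal L)$ as $n\otimes f+\zeta$ with $p_f\zeta=0$ and $n=\sum n_m\gamma_m$. Then
\[
c\la\xi,h\xi\ra\le\ell^2\|\zeta\|_{H^1}^2+\ell\sum_mg_m|n_m|^2\le C\la\xi,h\xi\ra .
\]
In particular $h\ge c\ell Q$, $S\ge c\ell(1-\partial_3^2)$, and $\ell h^{(m)}\ge c(1-\partial_3^2)$ for $m\ge1$.
\end{lem}

\begin{proof}
We have $\ell^2h^{(0)}\le h\le C\ell^2(1-\partial_3^2)$. So by Lemma \ref{lem:1d}, $\la\xi,h\xi\ra\ge c\ell^2\|\zeta\|_{H^1}^2\ge c\la\zeta,h\zeta\ra$. Also $\la n\otimes f,h(n\otimes f)\ra=\ell\sum g_m|n_m|^2$. Both bounds now follow from the triangle inequality for $\la\cdot,h\,\cdot\ra^{1/2}$.
\end{proof}

\noindent The next lemma is the only estimate on the size of the fluctuations that will be needed.

\begin{lem}\label{lem:var}
The operators $A(\varphi):=\sqrt\ell\,S^{-1/2}\tilde v(\varphi)S^{-1/2}$ satisfy $\sum_jA(e_j)^2\le C$. In particular $\|A(\varphi)\|\le C\|\varphi\|$.
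\end{lem}

\begin{proof}
Let $\rho(k_3):=\la f,e^{ik_3x_3}f\ra$ and $\mathsf E_k:=e^{-t/2}\mathsf D(z)e^{ik_3x_3}-e^{-t}\rho(k_3)$. The claim is
\[
\sum_j\|S^{-1/2}\tilde v(e_j)\xi\|^2=\frac{\alpha\ell}{4\pi^2}\int\|S^{-1/2}\mathsf E_k\xi\|^2\frac{dk}{|k|^2}\le\frac C\ell\la\xi,S\xi\ra .
\]
Since $S\ge\ell^2h^{(0)}+\ell$, we have $S^{-1}\le\ell^{-1}p_f+C\ell^{-2}(1-\partial_3^2)^{-1}$. Multiplication by $e^{ik_3x_3}$ has norm at most $C\la k_3\ra^{-1}$ from $H^1$ to $H^{-1}$. So by \eqref{log}
\begin{equation}\label{Ek}
\int\|\mathsf E_k\xi\|_{H^{-1}}^2\,|k|^{-2}dk\le C\ell\|\xi\|_{H^1}^2 .
\end{equation}
The second term in the bound on $S^{-1}$ therefore contributes at most $C\|\xi\|_{H^1}^2\le C\ell^{-1}\la\xi,S\xi\ra$.

For the term $\ell^{-1}p_f$ write $\xi=n\otimes f+\zeta$. By \eqref{Ek} the contribution of $\zeta$ is at most $C\ell\|\zeta\|_{H^1}^2$. That of $n\otimes f$ is
\begin{align*}
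&\frac\alpha{4\pi^2}\int|\rho(k_3)|^2\,\big\|\big(e^{-t/2}\mathsf D(z)-e^{-t}\big)n\big\|^2\frac{dk}{|k|^2}\\
&\quad=\frac{\alpha\|n\|^2}{4\pi^2}\int|\rho(k_3)|^2\,\frac{e^{-t}-e^{-2t}}{|k|^2}\,dk+\alpha\sum_m|n_m|^2\int f^2\,\big((w_0-U_m)*f^2\big),
\end{align*}
as one sees by expanding the square and using $|x|^{-1}=(2\pi^2)^{-1}\int e^{ik\cdot x}|k|^{-2}dk$. Since $\int_0^\infty(e^{-t}-e^{-2t})\,dt/t<\infty$, this is at most $C\|n\|^2+\sum g_m|n_m|^2$. Lemma \ref{lem:h} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cl}]
The expansion of $E^c$ is part of Lemma \ref{lem:1d}. Since $h^{-1}\le CS^{-1}$, Lemma \ref{lem:var} gives $\Tr K\le C$. By \eqref{hP}, $\|\sigma(\psi)-\sigma_0\|^2\le\la\psi,h\psi\ra$. Letting $\psi$ approach $\psi_0$ from a direction $\eta\perp\psi_0$ gives $2|\la\eta,\tilde v(\varphi)\psi_0\ra|\le\|\varphi\|\la\eta,h\eta\ra^{1/2}$, which means $K\le1$.

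To find the eigenvalues of $K$, extend $v$ complex-linearly and write $v(\varphi)\psi_0=\sum_m\gamma_m\otimes fJ_m\varphi$. By \eqref{PeP}
\[
(J_m\varphi)(x_3)=\frac{\sqrt{\alpha\ell}}{2\pi}\int\varphi(k)\,\frac{e^{-t}z^m}{\sqrt{m!}}\,e^{ik_3x_3}\frac{dk}{|k|},\qquad J_mJ_m^*=\frac{\alpha\ell}2X_m ,
\]
where $X_m$ is the Fourier multiplier
\[
\hat X_m(k_3)=\frac1{m!}\int_0^\infty\frac{t^me^{-2t}}{t+k_3^2/2b}\,dt,\qquad \hat X_0=\hat w_0 .
\]
Let $(\mathcal C\varphi)(k):=\overline{\varphi(-k)}$ and $\mathcal B_m:=\ell^{-2}J_m^*f(h^{(m)})^{-1}fJ_m$. The complexification of $K$ is $2\sum_{m\geq0}(\mathcal B_m+\mathcal C\mathcal B_m\mathcal C)$. Here $\mathcal B_m$ acts in the angular momentum sector $-m$, $\mathcal C\mathcal B_m\mathcal C$ acts in the sector $m$, and $\mathcal C\mathcal B_0\mathcal C=\mathcal B_0$. So the nonzero eigenvalues of $K$ are those of $K^{(0)}$ together with those of $K^{(m)}$, $m\ge1$, counted twice, where
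\[
K^{(0)}:=\frac{2\alpha}\ell X_0^{1/2}f(h^{(0)})^{-1}fX_0^{1/2},\qquad K^{(m)}:=\alpha X_m^{1/2}f(\ell h^{(m)})^{-1}fX_m^{1/2}.
\]
Their limits in trace norm are computed with the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\big\|(1-\partial^2)^{-1/2}g\,F(-i\partial)\big\|_{\rm HS}\le C\|g\|_{H^1}\big\|F/\la\cdot\ra\big\|_2 ,
\end{equation}
which follows from $\la p\ra^{-1}\le\sqrt2\,\la p-k\ra\la k\ra^{-1}$.

For $m=0$, \eqref{FT} gives $|(\hat X_0/\ell)^{1/2}-1|\le C\ell^{-1}(1+|\ln|k_3||+|k_3|^{1/4})$. By Lemma \ref{lem:1d}, $(h^{(0)})^{-1}=(h^{(0)}+p_f)^{-1}-p_f$ differs from $(h^\infty)^{-1}$ by $\mathcal O(1/\ell)$ as a map $H^{-1}\to H^1$. Hence $\|K^{(0)}-K_\parallel\|_1\le C/\ell$.

For $m\ge1$, the inequality $u/(t+u)\le(u/t)^{1/8}$ gives
\[
0\le2^{-m}/m-\hat X_m(k_3)\le C\,2^{-m}b^{-1/8}|k_3|^{1/4}.
\]
Suppose $(\ell h^{(0)}+Y_m)(af+\zeta)=\eta$ with $\zeta\perp f$ and $\|\eta\|_{H^{-1}}=1$. Then $\|af+\zeta\|_{H^1}\le C$ by Lemma \ref{lem:h}. Since $Y_m\le Cm(1-\partial^2)$, testing with $\zeta$ gives $\|\zeta\|_{H^1}\le Cm/\ell$. Testing with $f$ then gives $ag_m=\la f,\eta\ra+\mathcal O(m^2/\ell)$. Thus $(\ell h^{(m)})^{-1}=g_m^{-1}p_f+\mathcal O(m^2/\ell)$ as a map $H^{-1}\to H^1$. By \eqref{delta}
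\[
g_m=\sum_{j=1}^m\frac{\beta\phi_0(0)^2+\alpha\|\phi_0\|_4^4(1-2^{-j})}j+\mathcal O(m/\ell),
\]
with $\phi_0(0)^2=(\alpha+4\beta)/8$ and $\|\phi_0\|_4^4=(\alpha+3\beta)/12$. So by \eqref{HS}, $K^{(m)}$ is within $Cm^22^{-m}/\ell$ in trace norm of $\kappa_m$ times the projection onto $\phi_0^2$.

By Lidskii's inequality, the absolute differences between the ordered eigenvalues of $K$ and those appearing in \eqref{q} sum to $\mathcal O(1/\ell)$. The function $\sqrt{1-x}$ is Lipschitz on $[0,1-c]$ and $\frac12$-H\"older on $[0,1]$, and at most $C$ eigenvalues exceed $1/2$. This gives $q_\ell=\mathfrak q+\mathcal O(\ell^{-1/2})$. If $\beta>0$, then $\kappa_m\le\kappa_1<1$, and $\|K_\parallel\|<1$ because $L_+$ is strictly positive on $\{\phi_0\}^\perp$. The remaining claims follow.
\end{proof}

\section{Upper Bound to the Ground-State Energy}\label{sec:upper}

\begin{thm}\label{thm:upper}
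$E_0(B)-B\le E_*+C\ell^{-1/3}$. If $\beta>0$, then $E_0(B)-B\le E_*+C\ell^{-1}$.
\end{thm}

\noindent The trial state is the Born--Oppenheimer state to first order, cf. \cite{FS},\cite{MMS}. In this section $\Phi$ and $\N$ stand for $\Phi^0$ and $\N^0$. Put $\delta=0$ if $\beta>0$ and $\delta=\ell^{-2/3}$ if $\beta=0$. In an eigenbasis of $K$ the operator
\begin{equation}\label{Bog}
\N-\tfrac14(1-\delta)\la\Phi,K\Phi\ra
\end{equation}
is a sum of oscillators, whose frequencies $\omega_j$ are the eigenvalues of $\sqrt{1-(1-\delta)K}$. Its lowest eigenvalue is $-\frac12\sum(1-\omega_j)\le q_\ell+C\sqrt\delta$, and its gap is $1/\vartheta:=\inf_j\omega_j$. Let $\Omega$ be its normalized ground state. In $\Omega$ the $\Phi_j$ are independent centered Gaussians of variance $1/\omega_j$. The occupation numbers are independent and even, with means $(1-\omega_j)^2/4\omega_j$, so that $\la\Omega,(\N+1)^p\Omega\ra\le C\vartheta^p$ for $p\le3$. Define
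\[
\Psi_0:=\psi_0\otimes\Omega,\qquad\Upsilon:=-h^{-1}\tilde v(\Phi)\Psi_0,\qquad\Psi_{\rm t}:=\Psi_0+\Upsilon .
\]

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $\Upsilon=\sum_j\xi_j\otimes\Phi_j\Omega$ with $\xi_j\perp\psi_0$ and $\sum\|S^{1/2}\xi_j\|^2\le C\Tr K$. The usual bounds on creation and annihilation operators give
\begin{equation}\label{Ups}
\|S^{1/2}(\N+1)^{p/2}\Upsilon\|^2\le C\vartheta^{p+1},\qquad p=0,1,2 .
\end{equation}
The vector $\Upsilon$ has an odd number of phonons, so $\la\Upsilon,\tilde v(\Phi)\Upsilon\ra=0$. By \eqref{shift}
\begin{equation}\label{trial}
\la\Psi_{\rm t},(\HH_\ell-E^c)\Psi_{\rm t}\ra=\big\la\Omega,\big(\N-\tfrac14\la\Phi,K\Phi\ra\big)\Omega\big\ra+\la\Upsilon,\N\Upsilon\ra .
\end{equation}
Since $S\ge\ell$, this is at most $q_\ell+C\sqrt\delta+C\vartheta^2/\ell$, and $1\le\|\Psi_{\rm t}\|^2\le1+C\vartheta/\ell$. Finally $\vartheta\le C$ if $\beta>0$, and $\vartheta^2\le1/\delta$ if $\beta=0$.
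\end{proof}

\begin{lem}\label{lem:res}
Let $\beta>0$. Then $\la\Psi_{\rm t},(\HH_\ell-E_*)\Psi_{\rm t}\ra=\mathcal O(1/\ell)$, and for $\Xi\in\mathfrak h\otimes\mathcal F$ in the form domain
\[
|\la\Xi,(\HH_P-E_*)\Psi_{\rm t}\ra|\le C\ell^{-1/2}\la\Xi,h\Xi\ra^{1/2}.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{Ups} and \eqref{trial}. The component of $\tilde v(\Phi)\Upsilon$ along $\psi_0$ is $-\frac14\la\Phi,K\Phi\ra\Psi_0$, so
\[
(\HH_P-E_*)\Psi_{\rm t}=Q\big[(\N-q_\ell)\Upsilon+\tilde v(\Phi)\Upsilon\big].
\]
Lemma \ref{lem:var} implies $\|A(\Phi)\Xi'\|\le C\|(\N+1)^{1/2}\Xi'\|$ for all $\Xi'$. Together with \eqref{Ups} this shows that $S^{-1/2}$ applied to the bracket has norm at most $C\ell^{-1/2}$. Now use $SQ\le Ch$.
\end{proof}

\section{Lower Bound to the Ground-State Energy}\label{sec:lower}

\begin{thm}\label{thm:lower}
$\HH_\ell\ge E_*-C\ell^{-1/6}$. If $\beta>0$, there is an operator $\Gamma\ge0$ of trace one such that, with $\hat h:=hP+\ell^2TP^\perp$,
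\[
\HH_\ell-E_*\ge c(1-\Gamma)-C\ell^{-1/6}\qquad\text{and}\qquad\HH_\ell-E_*\ge c\,\hat h-C .
\]
\end{thm}

\noindent The theorem is first proved with the electron restricted to a space of polynomial dimension; the restriction is removed in Subsection \ref{sub:loc}. Call a subspace $\mathfrak g\subset H^1(\R;\mathcal L)$ \emph{admissible} if $\dim\mathfrak g\le\ell^{50}$ and $-\partial_3^2\le\ell^{50}$ as a form on $\mathfrak g$. If $\beta=0$, require in addition that $\mathsf r\mathsf r^*+x_3^2\le\ell^{50}$ as a form on $\mathfrak g$.

\begin{prop}\label{prop}
Let $\mathfrak g$ be admissible and let $\Psi\in\mathfrak g\otimes\operatorname{dom}\sqrt\N$ be normalized. Then $\la\Psi,\HH_P\Psi\ra\ge E_*-C\ell^{-1/6}$. If $\beta>0$, then
\begin{align}
\la\Psi,\HH_P\Psi\ra&\ge E_*+c\big(1-|\la\Psi_0,\Psi\ra|^2\big)-C\ell^{-1/6},\label{p1}\\
\la\Psi,\HH_P\Psi\ra&\ge E_*+c\la\Psi,h\Psi\ra-C.\label{p2}
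\end{align}
\end{prop}

\subsection{Coercivity of the Pekar functional}
For $y=(z,s)\in\mathbb C\times\R=\R^3$ let $\tau_y:=\mathsf D(z)e^{-s\partial_3}$. Conjugation by $\tau_y$ multiplies \eqref{PeP} by a plane wave in $k$, which is absorbed by an orthogonal map of $\mathfrak k$. So for $\beta=0$ both $\mathcal P$ and $\HH_P$ are invariant under these translations. The objects of Section \ref{sec:cl} built from $\psi_y:=\tau_y\psi_0$ in place of $\psi_0$ carry an index $y$ and obey the same estimates. Put
\[
\mathcal Y:=\{0\}\ \text{ if }\beta>0,\qquad\mathcal Y:=\{y\in\ell^{-1}\mathbb Z^3:|y|\le\ell^{26}\}\ \text{ if }\beta=0 .
\]

\begin{lem}\label{lem:coer}
For each normalized $\psi$ in an admissible subspace there is $y\in\mathcal Y$ with
\[
\la\psi,h_y\psi\ra\le\Lambda\big(\mathcal P(\psi)-E^c+1\big),
\]
where $\Lambda=C$ if $\beta>0$ and $\Lambda=C\ln\ell$ if $\beta=0$. We take $\Lambda\geq1$.
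\end{lem}

\begin{proof}
Let $\Delta:=\mathcal P(\psi)-E^c+1$ and $f_s:=f(\cdot-s)$. By \eqref{split} and Lemma \ref{lem:1d}, $\ell^2\|\tilde\psi-f_s\|_{H^1}^2\le C\Delta$ for some $s$, with $s=0$ if $\beta>0$.

If $\beta=0$, we may assume $|s|\le C\ell^{25}$. Indeed, fix a small constant $\epsilon$. If $\Delta\ge\epsilon\ell^2$, then $s=0$ will do. Otherwise half the mass of $\tilde\psi^2$ lies within distance $C$ of $s$, and admissibility gives the bound. Since $\|f\|_{H^2}\le C$, we may also round $s$ to $\ell^{-1}\mathbb Z$.

Let $h^{(0)}_s$ be the translate of $h^{(0)}$. By \eqref{split}
\[
\la\psi,h^{(0)}_s\psi\ra=\la\tilde\psi-f_s,h^{(0)}_s(\tilde\psi-f_s)\ra+\|\partial_3\psi\|^2-\|\tilde\psi'\|^2\le C\Delta/\ell^2 .
\]
Thus $\psi=n\otimes f_s+\zeta$ with $\zeta\perp f_s$ and $\ell^2\|\zeta\|_{H^1}^2\le C\Delta$. By Lemma \ref{lem:h} it remains to find $z$ such that $n':=\mathsf D(z)^*n$ satisfies
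\begin{equation}\label{goal}
\ell\sum_mg_m|n'_m|^2\le\Lambda\Delta .
\end{equation}

\noindent\emph{Case $\beta>0$.} Take $z=0$. The third term in \eqref{split} is a nonnegative quadratic form bounded by $C\ell^2\|\cdot\|_{H^1}^2$. So $\ell\sum|n_m|^2\int(V_0-V_m)f^2\le C\Delta$. We have $w_0-U_m\le w_0-w_m$, and $V_0-V_m\le1$ for $|x|\ge1$. Hence for $m\ge1$
\[
\int f^2\big((w_0-U_m)*f^2\big)\le C\int_{-1}^1(V_0-V_m)+1\le C\int(V_0-V_m)f^2 .
\]
The last step uses $\int_{-1}^1(V_0-V_m)\ge\frac12$ and $f\ge c$ on $[-1,1]$. This proves \eqref{goal}.

\noindent\emph{Case $\beta=0$.} The last term in \eqref{split} is at least $\frac{\alpha\ell}2\mathcal J(\psi\otimes\psi)$, where
\[
\mathcal J(\Xi):=\iint(w_0-w_1)(x-x')\,\|(1-\Pi_0)\Xi(x,x')\|^2\,dx\,dx' .
\]
Since $\int(w_0-w_1)=1$, both $\mathcal J(\xi\otimes\zeta)$ and $\mathcal J(\zeta\otimes\xi)$ are at most $\|\xi\|^2\|\zeta\|_{H^1}^2$. So $\psi$ may be replaced by $n\otimes f_s$, and by \eqref{delta}
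\[
\ell\|(1-\Pi_0)(n\otimes n)\|^2\le C\Delta .
\]
We claim that for some $|z|\le C\ell^{25}$
\begin{equation}\label{nu}
\ell\sum_{m\ge1}|n'_m|^2\le C\Delta .
\end{equation}
If $\Delta\ge\epsilon\ell$, take $z=0$. Otherwise $\|n\|$ is close to one, and Lemma \ref{lem:coh} provides $z$ with \eqref{nu} and $|n'_0|\ge\frac12$. Then $|z||n_0'|=|\la\mathsf D(z)\gamma_0,\mathsf rn\ra|\le C\ell^{25}$ by admissibility.

Rounding $z$ to the lattice preserves \eqref{nu}. Finally $g_m\le C(\ln\ell+\ell^{-51}m)$ and $\sum m|n_m'|^2=\|(\mathsf r^*-z)n\|^2\le C\ell^{50}$, which gives \eqref{goal}.
\end{proof}

\subsection{Transport to the vacuum}
Let $\mu$ be the standard Gaussian measure on $\R^d$, and let $\Ent$ denote entropy relative to $\mu$. Three published inequalities are used.
\begin{itemize}
\item Gross \cite{LGr}: $\Ent(|u|^2\mu)\le2\int|\nabla u|^2d\mu$ if $\int|u|^2d\mu=1$.
\item Talagrand \cite{Ta}: every probability measure $\nu$ admits a coupling $(\Phi,G)$ with $\Phi\sim\nu$, $G\sim\mu$ and $\mathbb E|\Phi-G|^2\le2\Ent(\nu)$.
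\item Tropp \cite[Theorem 4.1]{Tr}: if $A_j$ are Hermitian $N\times N$ matrices with $\sum A_j^2\le\varsigma^2$ and $G\sim\mu$, then $\mathbb P(\|\sum G_jA_j\|\ge r)\le2Ne^{-r^2/2\varsigma^2}$.
\end{itemize}

\begin{lem}\label{lem:gauss}
Let $\mathcal Y$ be finite, and let $W$ and $F_y$, $y\in\mathcal Y$, be continuous functions on $\R^d$ of at most quadratic growth. Suppose that for each $\Phi\in\R^d$ there is $y\in\mathcal Y$ with
\[
W(\Phi)+\tfrac14|\Phi-G|^2\ge F_y(G)\quad\text{for all }G\in\R^d.
\]
Then, whenever $\int|u|^2d\mu=1$ and $\nabla u\in L^2(\mu)$,
\[
\int\big(|\nabla u|^2+W|u|^2\big)\,d\mu\ge\min_y\int F_y\,d\mu-\tfrac12\ln|\mathcal Y| .
\]
\end{lem}

\begin{proof}
Partition $\R^d$ into Borel sets $Z_y$ on which the hypothesis holds with index $y$. Let $\nu:=|u|^2\mu$ and $p_y:=\nu(Z_y)$, and let $\nu_y$ be $\nu$ conditioned on $Z_y$. Talagrand's coupling gives $\int W\,d\nu_y\ge\int F_y\,d\mu-\frac12\Ent(\nu_y)$. Now average over $y$, using
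\[
\sum_yp_y\Ent(\nu_y)=\Ent(\nu)-\sum_yp_y\ln p_y\le2\int|\nabla u|^2d\mu+\ln|\mathcal Y| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mathfrak k'\subset\mathfrak k$ be the span of the $\sigma(\xi)$ with $\xi\in\mathfrak g+\operatorname{span}\{\psi_y:y\in\mathcal Y\}$. It is finite-dimensional, and the matrix elements of $v(\varphi)$ between such $\xi$ depend only on the component of $\varphi$ in $\mathfrak k'$. Let $d_y(\varphi)$ be the norm of the compression of $A_y(\varphi)$ to $S_y^{1/2}(\mathfrak g+\mathbb C\psi_y)$, and put
\[
d(\Phi):=\min_{y\in\mathcal Y}d_y(\Phi+2\sigma_y).
\]
Each $d_y$ is a seminorm that depends only on the component in $\mathfrak k'$. By Lemma \ref{lem:var} and Tropp's inequality
\begin{equation}\label{tail}
d_y(\varphi)\le C\|\varphi\|,\qquad\mathbb P\big(d_y(G)\ge r\big)\le C\ell^{50}e^{-cr^2}
\end{equation}
for every centered Gaussian vector $G$ in $\mathfrak k'$ with covariance bounded by a constant.

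For normalized $\psi\in\mathfrak g$ write $\psi=a\psi_y+\eta$ with $\eta\perp\psi_y$, and let $D:=\la\psi,h_y\psi\ra$. Then $D\le C\ell^{52}$ and $\la\eta,S_y\eta\ra\le CD$. Moreover $S_y\psi_y=\ell\psi_y$ and $\la\psi_y,\tilde v_y(\varphi)\psi_y\ra=0$. Therefore
\begin{equation}\label{expand}
|\la\psi,\tilde v_y(\varphi)\psi\ra|\le\sqrt D\,\min\big\{\la\varphi,K_y\varphi\ra^{1/2},\,Cd_y(\varphi)\big\}+C\ell^{-1/2}d_y(\varphi)D .
\end{equation}
Since $\Tr K_y<\infty$, this extends to almost every configuration of the field.

\smallskip
\noindent\textbf{Step 1} (Global bound). For $\Phi,G\in\mathfrak k'$, completing the square gives
\[
\la\psi,(T_\beta+v(\Phi))\psi\ra+\tfrac14\|\Phi-G\|^2=\mathcal P(\psi)+\tfrac14\|\Phi-G+2\sigma(\psi)\|^2+\la\sigma(\psi),G\ra .
\]
Choose $y$ for $\psi$ by Lemma \ref{lem:coer}. Write $\la\sigma(\psi),G\ra=\la\sigma_y,G\ra+\la\psi,\tilde v_y(G)\psi\ra$ and apply \eqref{expand}. The right side above is then at least
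\begin{equation}\label{master}
E^c+\frac D{2\Lambda}+\frac14\|\Phi-G+2\sigma(\psi)\|^2+F_y(G),
\end{equation}
where
\[
F_y(G):=\la\sigma_y,G\ra-1-\Lambda\la G,K_yG\ra-C\ell^{52}\Big(C\ell^{-1/2}d_y(G)-\frac1{4\Lambda}\Big)_+ .
\]
By \eqref{tail} and $\Tr K\le C$ we have $\int F_y\,d\mu\ge-C\Lambda$ and $\int d_y^2\,d\mu\le C\ln\ell$.

Let $e(\Phi)$ be the lowest eigenvalue of the compression of $T_\beta+v(\Phi)$ to $\mathfrak g$, and take for $\psi$ a corresponding eigenvector. By \eqref{hP}, $\|\sigma(\psi)-\sigma_y\|^2\le D$, so
\[
d(\Phi)^2\le C\big(d_y(G)^2+\|\Phi-G+2\sigma(\psi)\|^2+D\big).
\]
By \eqref{master}, Lemma \ref{lem:gauss} applies to $W=e-E^c-c\Lambda^{-1}d^2$ and the functions $F_y-d_y^2$. Use it for each fixed value of the electron variable and of the field coordinates orthogonal to $\mathfrak k'$. Since $\ln|\mathcal Y|\le C\ln\ell$, this shows that on $\mathfrak g\otimes\mathcal F$
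\begin{equation}\label{global}
\HH_P\ge\N+e(\Phi)\ge E^c+\frac c{\ln\ell}\,d(\Phi)^2-C\ln\ell .
\end{equation}

If $\beta>0$, apply Lemma \ref{lem:gauss} also to the function $F_0$, with $W+E^c$ the lowest eigenvalue of the compression of $T_\beta+v(\Phi)-h/2\Lambda$. Here $|\mathcal Y|=1$ and $\Lambda=C$, and the result is \eqref{p2}.

\smallskip
\noindent\textbf{Step 2} (Localization of the field). Let $R:=\ell^{1/10}$ and $N:=\lceil\ln\ell\rceil$. For $y\in\mathcal Y$ and one further index $*$ put
\[
t_y:=\Big(1-\frac{d_y(\Phi+2\sigma_y)}R\Big)_+,\qquad t_*:=\Big(\frac{4d(\Phi)}R-1\Big)_+,\qquad\chi_i:=\frac{t_i^N}{\big(\sum_jt_j^{2N}\big)^{1/2}} .
\]
Everywhere $\max_it_i\ge\frac12$, and $|\nabla t_i|\le C/R$. By H\"older's inequality
\[
\sum_i|\nabla\chi_i|^2\le\frac{CN^2}{R^2}\,\frac{\sum_it_i^{2N-2}}{\sum_it_i^{2N}}\le\frac{CN^2}{R^2}\,(|\mathcal Y|+1)^{1/N}\le C\ell^{-1/6}.
\]
The $\chi_i$ commute with all of $\HH_P$ except $\N$, so the IMS formula gives
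\[
\la\Psi,\HH_P\Psi\ra\ge\sum_i\la\chi_i\Psi,\HH_P\chi_i\Psi\ra-C\ell^{-1/6}.
\]
On the support of $\chi_*$ we have $d\ge R/4$. Hence by \eqref{global} the term $i=*$ is at least $(E_*+1)\|\chi_*\Psi\|^2$.

\smallskip
\noindent\textbf{Step 3} (Near a minimizer). On the support of $\chi_y$ we have $d_y(\Phi^y)\le R$. Let $k:=\min\{\la\Phi^y,K_y\Phi^y\ra,CR^2\}$. By \eqref{expand} and $\|\eta\|^2\le CD/\ell$, for normalized $\psi\in\mathfrak g$
\begin{align*}
\la\psi,(h_y+\tilde v_y(\Phi^y))\psi\ra&\ge\|\eta\|^2+(1-CR\ell^{-1/2})D-\sqrt{Dk}\\
&\ge\|\eta\|^2-\tfrac14\la\Phi^y,K_y\Phi^y\ra-CR^3\ell^{-1/2}.
\end{align*}
Here $R^3\ell^{-1/2}=\ell^{-1/5}$. Since $0\le K_y\le1$, we have $\N^y-\frac14\la\Phi^y,K_y\Phi^y\ra\ge q_\ell$. By \eqref{shift} the term $i=y$ is at least $(E_*-C\ell^{-1/5})\|\chi_y\Psi\|^2$, which proves the first claim.

If $\beta>0$, keep also the term $\|\eta\|^2$ and the gap of \eqref{Bog}. They contribute
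\[
Q+c(1-|\Omega\ra\la\Omega|)\ge c(1-|\Psi_0\ra\la\Psi_0|).
\]
This yields \eqref{p1} with $\chi_0\Psi_0$ in place of $\Psi_0$. But $\chi_0=1$ where $d\le R/4$, and in the state $\Omega$ the field $\Phi^0$ is a centered Gaussian with bounded covariance. So $\|(1-\chi_0)\Psi_0\|^2\le C\ell^{50}e^{-cR^2}$ by \eqref{tail}, and \eqref{p1} follows.
\end{proof}

\subsection{Localization of the electron}\label{sub:loc}
Let $\A:=\ell^2(T+1)+\N$ and $\|\Psi\|_\A^2:=\la\Psi,\A\Psi\ra$.

\begin{lem}\label{lem:LLL}
$\HH_\ell\ge\frac12\A-C\ell^2$, and $|\la P^\perp\Psi_1,I\Psi_2\ra|\le Cb^{-1/4}\|P^\perp\Psi_1\|_\A\|\Psi_2\|_\A$.
\end{lem}

\begin{proof}
It suffices to show that for $1\le\mathcal K\le b$
\begin{equation}\label{LY}
|\la\Psi_1,I\Psi_2\ra|\le C\big(\ell\,\mathcal K^{1/2}\|\Psi_1\|+\mathcal K^{-1/2}\|\Psi_1\|_\A\big)\|\Psi_2\|_\A .
\end{equation}
The first claim follows by taking for $\mathcal K$ a large constant. The second follows with $\mathcal K=\sqrt b$, since $T\ge2b$ on the range of $P^\perp$.

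For the Coulomb term use $|x|^{-1}\le2(x_3^2+b^{-4})^{-1/2}+b^{-2}|x|^{-2}$. We have $\sup_{x_3}\|\Psi(x_3)\|^2\le\|\Psi\|\|\partial_3\Psi\|$, and the diamagnetic and Hardy inequalities give $|x|^{-2}\le4(T+b)$. Hence $|x|^{-1}\le C\ell(\mathcal K+T/\mathcal K)$. Apply Cauchy--Schwarz, using this bound with $\mathcal K$ for $\Psi_1$ and with $1$ for $\Psi_2$.

For the phonon term use the commutator method of \cite{LY} in three regions. On $\{|k|\le b^2,\,|k_3|\le\mathcal K\}$ the coupling function has norm at most $C\ell\mathcal K^{1/2}$, which gives the first term in \eqref{LY}. On $\{|k|\le b^2,\,|k_3|>\mathcal K\}$ the interaction is the commutator of $\partial_3$ with a field operator whose coupling function has norm at most $C\ell\mathcal K^{-1/2}$, and $\|\partial_3\Psi\|\le\ell^{-1}\|\Psi\|_\A$. On $\{|k|>b^2\}$ it is a sum of commutators of the three magnetic momenta with field operators whose coupling functions have norm at most $C\sqrt\ell/b$. These momenta are bounded by $\sqrt b\,\ell^{-1}\|\Psi\|_\A$. So the last two regions are covered by the second term in \eqref{LY}.
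\end{proof}

The remaining localization is in phase space. The space $\mathfrak h$ carries two oscillators, with raising operators $\mathsf r$ and $(x_3-\partial_3)/\sqrt2$. Let $\mathsf n$ be their total number operator and $\mathsf W(u)$, $u\in\mathbb C^2$, their Weyl operators. Normalize $du$ so that $\int\mathsf W(u)Z\mathsf W(u)^*du=\Tr Z$ for trace class $Z$. With $M:=\ell^{24}$ let $\mathsf L$ be the positive multiple of $(1-\mathsf n/M)_+$ with $\Tr\mathsf L^2=1$. Put $\mathsf L_u:=\mathsf W(u)\mathsf L\mathsf W(u)^*$, so that $\int\mathsf L_u^2\,du=1$.

\begin{lem}\label{lem:phase}
Let $Z$ be $\HH_P$ or $h$. Then $\pm\big(\int\mathsf L_uZ\mathsf L_u\,du-Z\big)\le C\ell^{-3}\A$ on $\mathfrak h\otimes\mathcal F$.
\end{lem}

\begin{proof}
The normalizing factor in $\mathsf L$ is of order $1/M$. So the commutators of $\mathsf L$ with the raising and lowering operators have squared Hilbert--Schmidt norm at most $C/M$. Since $\Tr\mathsf L[\partial_3,\mathsf L]=0$, the average changes $-\partial_3^2$ by the constant $\|[\partial_3,\mathsf L]\|_{\rm HS}^2\le C/M$. It leaves $\N$ unchanged.

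By the Weyl relations the average multiplies $\mathsf W(u')$ by the number
\[
\Tr\big(\mathsf L\mathsf W(u')\mathsf L\mathsf W(u')^*\big)=1-\tfrac12\|[\mathsf L,\mathsf W(u')]\|_{\rm HS}^2\in[0,1].
\]
Hence it multiplies \eqref{PeP} by $1-\varpi(k)$, where
\[
0\le\varpi(k)\le\min\{1,\,C(t+k_3^2)/M\}\le C\ell^{-3}(1+t)^{1/8}\la k_3\ra^{1/4}.
\]

For the phonon term use $(k_3+i)e^{ik_3x_3}=[-i\partial_3,e^{ik_3x_3}]+ie^{ik_3x_3}$. For scalar $F$ this gives
\[
\Big|\int F(k)\la\Psi,\mathsf D(z)e^{ik_3x_3}a_k\Psi\ra\,dk\Big|\le C\big\|F/\la k_3\ra\big\|_2\,\|\Psi\|_{H^1}\|(\N+1)^{1/2}\Psi\| .
\]
For $F=\sqrt\ell\,\varpi e^{-t/2}/|k|$ we have $\|F/\la k_3\ra\|_2\le C\ell^{-2}$ by \eqref{log}, which suffices.

The static potentials in $\HH_P$ and $h$ have Fourier transforms bounded by $C\ell|k|^{-2}$. Their change is thus at most
\[
C\ell^{-2}\int e^{-t/4}\la k_3\ra^{1/4}\,\big|\la\Psi,\mathsf D(z)e^{ik_3x_3}\Psi\ra\big|\,\frac{dk}{|k|^2}.
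\]
For $|k_3|\le1$ bound the inner product by $\|\Psi\|^2$ and use \eqref{log}. For $|k_3|>1$ use $|k|^2\ge1+|k_\perp|^2$ and integrate over $k_3$ first. The inner product is the Fourier transform of a function of $x_3$ with $H^1$ norm at most $C\|\Psi\|_{H^1}^2$, so Cauchy--Schwarz applies. Altogether the change is at most $C\ell^{-1}\|\Psi\|_{H^1}^2\le C\ell^{-3}\|\Psi\|_\A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The range $\mathfrak g_u$ of $\mathsf L_u$ has dimension at most $(M+1)^2$. On it $-i\partial_3$ is within $C\sqrt M$ of a number $p(u)$. If $|p(u)|\le M$, then $\mathfrak g_u$ is admissible, after a translation $\tau_y$ in case $\beta=0$. If $|p(u)|>M$, then $\HH_P\ge\A/4$ on $\mathfrak g_u\otimes\mathcal F$ by Lemma \ref{lem:LLL}, while $E_*\le0$ and $h\le C\A$. So the conclusions of Proposition \ref{prop} hold on every $\mathfrak g_u\otimes\mathcal F$.

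By Lemma \ref{lem:LLL} and Lemma \ref{lem:phase}
\[
\HH_\ell+C\ell^{-3}\A\ge\int\mathsf L_u\HH_P\mathsf L_u\,du\ \oplus\ \ell^2TP^\perp .
\]
Insert Proposition \ref{prop}, set $\Gamma:=\int\mathsf L_u|\Psi_0\ra\la\Psi_0|\mathsf L_u\,du$, and for \eqref{p2} apply Lemma \ref{lem:phase} to $h$. This gives the three claimed inequalities with $\HH_\ell+C\ell^{-3}\A$ in place of $\HH_\ell$. The extra term is absorbed by
\begin{equation}\label{A}
\A\le2(\HH_\ell-E_*)+C\ell^2 .\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:state}}\label{sec:state}

\noindent Let $\beta>0$ and work in the scaled variables. Write a normalized state as $\Psi=\Theta\otimes f+\zeta$ with $p_f\zeta=0$. By Lemma \ref{lem:h}, and since $T\ge1-\partial_3^2$ on the range of $P^\perp$,
\begin{equation}\label{zeta}
\ell^2\|(1-p_f)\Xi\|_{H^1}^2\le C\la\Xi,\hat h\Xi\ra\quad\text{for all }\Xi .
\end{equation}
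Furthermore
\begin{equation}\label{dens}
\varrho_\Psi(x_3)-f(x_3)^2=2f(x_3)\re\la\Theta,\zeta(x_3)\ra+\|\zeta(x_3)\|^2-\|\zeta\|^2f(x_3)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:state} and of the error bound in Theorem \ref{thm:energy}]
(a) Theorem \ref{thm:upper}, Theorem \ref{thm:lower} and \eqref{zeta} give $\|\zeta\|_{H^1}\le C\sqrt{1+\varepsilon}/\ell$. Since $\|\zeta\|\le1$ and $\|\zeta(x_3)\|^2\le\|\zeta\|\|\partial_3\zeta\|$, the right side of \eqref{dens} is bounded by $C\|\zeta\|_{H^1}$ in $L^1\cap L^\infty$. Finally $\|f-\phi_0\|_{H^1}\le C/\ell$.

(b) Let $\mu_1\le\mu_2$ be the two lowest min-max values of $\HH_\ell$. Since $\Tr\Gamma=1$, Theorem \ref{thm:lower} gives $\mu_1+\mu_2\ge2E_*+c-C\ell^{-1/6}$. On the other hand $\mu_1\le E_*+C/\ell$. So $\mu_2\ge E_*+c/2$, and $\mu_1$ is a simple isolated eigenvalue. Let $\Psi$ be its normalized eigenvector, and write
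\[
\Psi_{\rm t}=a\Psi+\Xi,\qquad a\ge0,\quad\Xi\perp\Psi .
\]
By the gap, Theorem \ref{thm:lower} and \eqref{A},
\[
\mathfrak n^2:=\la\Xi,(\HH_\ell-E_*)\Xi\ra\ge c\big(\|\Xi\|^2+\la\Xi,\hat h\Xi\ra+\ell^{-2}\|\Xi\|_\A^2\big).
\]
Also $\|\Psi_{\rm t}\|_\A\le C\ell$ by \eqref{A}. Hence by Lemma \ref{lem:res} and Lemma \ref{lem:LLL}
\[
\mathfrak n^2=\la P\Xi,(\HH_P-E_*)\Psi_{\rm t}\ra+\la P^\perp\Xi,I\Psi_{\rm t}\ra\le C\ell^{-1/2}\mathfrak n .
\]
Thus $\mathfrak n^2\le C/\ell$ and $a=1+\mathcal O(1/\ell)$. Since
\[
a^2(\mu_1-E_*)+\mathfrak n^2=\la\Psi_{\rm t},(\HH_\ell-E_*)\Psi_{\rm t}\ra=\mathcal O(1/\ell),
\]
we get $\mu_1=E_*+\mathcal O(1/\ell)$. With Theorem \ref{thm:cl} this completes the proof of Theorem \ref{thm:energy}.

By \eqref{Ups}, $\|\Upsilon\|\le C\ell^{-1/2}$. So $\|\Psi-\Psi_0\|\le C\ell^{-1/2}$, which gives the norm approximation and also $\|\Theta-\gamma_0\otimes\Omega\|\le C\ell^{-1/2}$. Next, $a\zeta=(1-p_f)\Upsilon-(1-p_f)\Xi$. By \eqref{zeta} these two terms have $H^1$ norms $\mathcal O(\ell^{-1})$ and $\mathcal O(\ell^{-3/2})$. For every $x_3$ the first is orthogonal to $\gamma_0\otimes\Omega$, because it has an odd number of shifted phonons. So \eqref{dens} is $\mathcal O(\ell^{-3/2})$ in $L^1\cap L^\infty$. Now insert the expansion of $f$ from Lemma \ref{lem:1d}.
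\end{proof}

\appendix

\section{The One-Dimensional Minimizer}

\noindent The following known fact is used: a sequence of nonnegative normalized functions with $\E_0\to\e_0$ converges to $\phi_0$ in $H^1(\R)$, after translations if $\beta=0$. See \cite[Lemma 3.2]{Gh} for $\beta>0$ and \cite{CL} for $\beta=0$.

\begin{lem}\label{lem:1d}
We have $\la g,L_+g\ra\ge c\|g\|_{H^1}^2$ for $g\perp\phi_0$ if $\beta>0$, and for $g\perp\phi_0,\phi_0'$ if $\beta=0$. For large $\ell$ the functional $\E^\ell$ has an even normalized minimizer $f\ge0$, and
\[
\Big\|f-\phi_0-\frac{\phi_1}\ell\Big\|_{H^1}\le\frac C{\ell^2},\qquad\E^\ell(f)=\e_0+\frac{\e_1}\ell+\frac{\e_2}{\ell^2}+\mathcal O(\ell^{-3}).
\]
For each normalized $g\ge0$ there is $s\in\R$, with $s=0$ if $\beta>0$, such that
\begin{equation}\label{1dcoer}
\E^\ell(g)-\E^\ell(f)\ge c\|g-f(\cdot-s)\|_{H^1}^2 .
\end{equation}
Let $h^{(0)}:=-\partial^2-\ell^{-1}(\beta V_0+\alpha w_0*f^2)+\lambda_\ell$, with $\lambda_\ell$ the Lagrange multiplier, so that $h^{(0)}f=0$. Then $h^{(0)}-h^\infty=\mathcal O(1/\ell)$ as a form on $H^1$, and $\la g,h^{(0)}g\ra\ge c\|g\|_{H^1}^2$ for $g\perp f$. If $\beta=0$, then $\|f\|_{H^2}\le C$.
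\end{lem}

\begin{proof}
The first claim follows the argument of \cite{We}. By minimality $L_+\ge0$ on $\{\phi_0\}^\perp$, and $L_+$ is a compact perturbation of the form $-\partial^2+\lambda$ on $H^1$. So it suffices to find all $g\perp\phi_0$ with $L_+g=\kappa\phi_0$ for some $\kappa$.

On each half-line an $L^2$ solution of $L_+g=0$ is a multiple of $\phi_0'$. If $\beta=0$, it follows that $\ker L_+$ is spanned by $\phi_0'$. If $\beta>0$, then $\phi_0'(0\pm)=\mp\beta\phi_0(0)/2\ne0$, so by continuity an element of the kernel is a multiple of $\phi_0'(|x|)$. Its jump condition reads $\lambda-\alpha\phi_0(0)^2=\beta^2/4$. This contradicts the identity $\lambda-\frac\alpha2\phi_0(0)^2=\beta^2/4$, so the kernel is trivial.

Now regard $\lambda$ as a free parameter in the formula for $\phi_0$. Then $L_+\partial_\lambda\phi_0=-\phi_0$, and $\|\phi_0\|^2=(4\sqrt\lambda-2\beta)/\alpha$ has positive derivative. If $g\perp\phi_0$ and $L_+g=\kappa\phi_0$, then $g+\kappa\partial_\lambda\phi_0\in\ker L_+\subset\{\phi_0\}^\perp$. This forces $\kappa=0$, and the first claim follows.

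If $\rho$ is a product of two $H^1$ functions, then $\hat\rho$ is bounded and $\la k\ra\hat\rho\in L^2$. So by \eqref{FT}, $\E^\ell-\E_0-\ell^{-1}\E_1$ is a sum of a quadratic and a quartic form on $H^1$, both of norm $\mathcal O(b^{-1/8})$, and $\E_1$ is a sum of bounded such forms. Parametrize the even real unit vectors near $\phi_0$ by $(1-\|g\|^2)^{1/2}\phi_0+g$ with $g\perp\phi_0$. In this chart
\[
\E^\ell=\e_0+\la g,L_+g\ra+\ell^{-1}\big(\e_1+\E_1'(\phi_0)g\big)+\mathcal O\big(\|g\|_{H^1}^3+\ell^{-1}\|g\|_{H^1}^2+b^{-1/8}\big),
\]
with corresponding bounds on the derivatives. The implicit function theorem gives a critical point $f$ with the stated expansions. By reflection symmetry it is critical among all real unit vectors.

The bounds on $h^{(0)}$ follow by perturbation from those on $h^\infty$, whose positive ground state $\phi_0$ is simple and isolated. The potentials $V_0/\ell$ and $w_0/\ell$ are bounded in $L^1+L^\infty$. This gives the $H^2$ bound for $\beta=0$, and also $\E^\ell(g)\ge\frac12\|g'\|^2-C$ for normalized $g$.

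It remains to prove \eqref{1dcoer}. Suppose $\E^\ell(g)\le\e_0+\epsilon$ with $\epsilon$ a small constant. By the fact recalled above, $g$ is then close in $H^1$ to $f$, or to a translate if $\beta=0$. In the latter case choose the translate nearest in $L^2$, so that the difference is orthogonal to its derivative. The Hessian at $f$ inherits the positivity of $L_+$, so Taylor's formula gives \eqref{1dcoer}. For all other $g$ the left side of \eqref{1dcoer} is at least $c(1+\|g'\|^2)$, which suffices. Applying \eqref{1dcoer} to $|f|$ shows that $f\ge0$.
\end{proof}

\noindent Note that $\E_1'(\phi_0)g=2\int\mathcal V\phi_0g$, where $\mathcal V$ is an even distribution whose Fourier transform is a nonzero locally integrable function. So $\mathcal V$ is not constant, and $\phi_1\ne0$.

\section{Effective Coulomb Potentials}

\noindent Averaging $|x|^{-1}$ over the transverse state $\gamma_m$ gives
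\[
V_m(x):=\frac1{m!}\int_0^\infty\frac{s^me^{-s}}{\sqrt{x^2+2s/b}}\,ds\le\min\{C\sqrt b,|x|^{-1}\}.
\]
The space $\mathcal L\otimes\mathcal L$ keeps its form in the coordinates $(x_\perp\pm x'_\perp)/\sqrt2$. Let $\Pi_j$ be the projection onto the state $\gamma_j$ of the relative coordinate. The compression of $|x-x'|^{-1}$ to $\mathcal L\otimes\mathcal L$ is then Haldane's decomposition \cite{Ha}
\[
\sum_jw_j(x_3-x_3')\,\Pi_j,\qquad w_j(x):=2^{-1/2}V_j(x/\sqrt2).
\]
Since $\|\Pi_j(\gamma_m\otimes\gamma_0)\|^2=2^{-m}\binom mj$, the direct interaction between $\gamma_m$ and $\gamma_0$ is $U_m:=2^{-m}\sum_j\binom mjw_j$.

The Gamma distributions increase stochastically with $m$. Hence $V_m$ and $w_m$ decrease in $m$, and $\frac12(w_0-w_1)\le w_0-U_m\le w_0-w_m$ for $m\ge1$. We have
\[
\int_\R\big[(x^2+s)^{-1/2}-(x^2+s')^{-1/2}\big]dx=\ln(s'/s),\qquad\sum_{i=1}^j\frac1i=\int_0^1\frac{1-s^j}{1-s}\,ds .
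\]
These give
\[
\int(V_0-V_m)=\int(w_0-w_m)=\sum_{j=1}^m\frac1j,\qquad\int(w_0-U_m)=\sum_{j=1}^m\frac{1-2^{-j}}j .
\]
Moreover $V_0-V_m\le\min\{C\sqrt b,\,mb^{-1}|x|^{-3}\}$. So if $Z$ is any of the three integrands above, then $\int|x|^{1/2}Z\le Cmb^{-1/4}$. Since $H^1(\R)\subset C^{0,1/2}(\R)$,
\begin{equation}\label{delta}
\Big|\int Z\rho-\rho(0)\int Z\Big|\le Cmb^{-1/4}\|\rho\|_{H^1}.
\end{equation}

Finally $\hat w_0(k)=\hat V_0(\sqrt2k)$ and $\hat V_0(k)=\int_0^\infty e^{-t}(t+u)^{-1}dt$ with $u=k^2/2b$. This integral equals $-\ln u-\gamma_E+\mathcal O(u^{1/8})$ uniformly in $u>0$. Hence, up to errors $\mathcal O(b^{-1/8}|k|^{1/4})$,
\begin{equation}\label{FT}
\hat V_0(k)=\ell-\gamma_E-\ln(k^2/2),\qquad\hat w_0(k)=\ell-\gamma_E-\ln k^2 .
\end{equation}

The last lemma is a stability statement for coherent states. General results of this type are in \cite{FNT}; the case needed here has a short proof.

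\begin{lem}\label{lem:coh}
Let $n\in\mathcal L$ be normalized and $\epsilon:=\|(1-\Pi_0)(n\otimes n)\|$. Then $n$ is within distance $25\epsilon$ of a multiple of $\mathsf D(z)\gamma_0$ for some $z$.
\end{lem}

\begin{proof}
We may assume $\epsilon^2\le1/5$. Let $a:=\max_z|\la\mathsf D(z)\gamma_0,n\ra|$. Since $\Pi_0$ commutes with $\mathsf D(z)\otimes\mathsf D(z)$, we may assume that the maximum is attained at $z=0$ and that $n_0=a$. Stationarity gives $n_1=0$. Resolving the identity by coherent states in the center-of-mass variable,
\[
1-\epsilon^2=\frac2\pi\int|\la\mathsf D(z)\gamma_0,n\ra|^4\,d^2z\le2a^2,
\]
so $a^2\ge2/5$. Put $\nu:=n-a\gamma_0=\sum_{m\ge2}n_m\gamma_m$. The vectors $\Pi_0(\gamma_m\otimes\gamma_0)$ are mutually orthogonal and have norms $2^{-m/2}$. So $\Pi_0(\nu\otimes\gamma_0)$ has norm at most $\|\nu\|/2$ and is orthogonal to $\gamma_0\otimes\gamma_0$. Therefore
\[
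a\|\nu\|^2=\la\nu\otimes\gamma_0,n\otimes n\ra\le\epsilon\|\nu\|+\tfrac12\|\nu\|\sqrt{1-a^4}=\epsilon\|\nu\|+\tfrac12\sqrt{1+a^2}\,\|\nu\|^2 .
\]
The lemma follows because $a-\frac12\sqrt{1+a^2}\ge1/25$ for $a^2\ge2/5$.
\end{proof}

\end{document}
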